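\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, booktabs, mathrsfs, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LLL}{\mathscr{L}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\byy}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Lagrange spectra of three-space and the seven-sphere]{The Lagrange spectra of three-space and of the seven-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete part of the Lagrange spectrum was found by Markoff for the real line and by A.~Schmidt for the Gaussian plane. We solve the corresponding problem for $\RR^3$. The smallest accumulation point of the spectrum is $\sqrt{12/5}$. Below it lie the number $\sqrt{21/10}$ and one infinite sequence, indexed by the solutions of $m^2+n^2=5mn+1$. We also show that the spectrum contains $[\sqrt3,\infty)$. The same statements, with all values halved, hold for intrinsic Diophantine approximation on the unit sphere $S^7$. The proofs use expansions whose digits are the roots of $D_4$ and $E_8$.
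\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a rational point $Z\in\RR^d$, let $H(Z)$ be the least positive integer $c$ such that $cZ\in\ZZ^d$ and $c|Z|^2\in\ZZ$. On each $Z$, rest a ball of diameter $1/H(Z)$ in the upper half-space. For $d=1$ we get the Ford circles, because $H(p/q)=q^2$. For $d=2$ we get the Ford spheres, because $H(p/q)=|q|^2$ for coprime Gaussian integers $p$ and $q$. Which vertical lines are best at keeping away from these balls as they descend, and which come next?

The line over an irrational point $\xi$ is measured by
\[
L(\xi)=\limsup_{Z\to\xi}\frac1{H(Z)\,|\xi-Z|},
\]
and we ask for the smallest values of $L(\xi)$. For $d=1$ the answer is Markoff's theorem \cite{Mar}, which lists the values below $3$. For $d=2$ it is a theorem of A.~Schmidt \cite{Sch75}, which lists the values below $2$. Here we answer the question for $d=3$.

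\begin{theorem}\label{ThmTable}
The five smallest values of $L(\xi)$ for $\xi\in\RR^3$ are those in Table~\ref{Tab}, and they are attained at the points shown there.
\end{theorem}

\begin{table}[ht]
\caption{The five smallest values of $L(\xi)$ on $\RR^3$. The periods are explained in \S\ref{SecWords}.}\label{Tab}
\[
\begin{array}{@{}lll@{}}
\toprule
L(\xi) & 2\xi-(1,1,1) & \text{Period}\\
\midrule
\sqrt2=1.41421\dots & (1,1,0)/\sqrt2 & a\\
\sqrt{21/10}=1.44913\dots & (2\sqrt{21},\sqrt{21}+3,\sqrt{21}-3)/12 & ab\\
\sqrt{31/13}=1.5442\dots & (6,5,1)/\sqrt{62} & aba\\
\sqrt{1442/601}=1.54897\dots & (29,24,5)/\sqrt{1442} & ababa\\
\sqrt{33122/13801}=1.54918\dots & (139,115,24)/\sqrt{33122} & abababa\\
\bottomrule
\end{array}
\]
\end{table}

Theorem~\ref{ThmMain} below continues this table indefinitely. In particular it has the following consequence.

\begin{theorem}\label{ThmAcc}
The values of $L(\xi)$ for $\xi\in\RR^3$ first accumulate at $\sqrt{12/5}$.
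\end{theorem}

\subsection{General setting and statement of the main theorem}
The number $H(Z)$ is the common denominator of the point $(Z,|Z|^2)$. So our question concerns \emph{intrinsic} approximation on a paraboloid, that is, approximation by rational points lying on it. It can be asked for other quadrics as well \cite{KM15}, \cite{FKMS}.

Let $\Lambda$ be an integral Euclidean lattice and let $S_\Lambda$ be the unit sphere of $\Lambda\otimes\RR$. The \emph{height} $H(Z)$ of a rational point $Z\in S_\Lambda$ is the least positive integer $q$ with $qZ\in\Lambda$. The \emph{Lagrange number} $L(P)$ of an irrational point $P\in S_\Lambda$ is defined by the same formula as $L(\xi)$. The \emph{Lagrange spectra} $\LLL(S_\Lambda)$ and $\LLL(\RR^d)$ are the sets of finite Lagrange numbers. For $\Lambda=\ZZ^{d+1}$ we obtain the spectrum $\LLL(S^d)$ of the standard sphere.

In place of Markoff's equation, we will meet
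\begin{equation}\label{EqMN}
m^2+n^2=5mn+1,\qquad m>n\ge0.
\end{equation}
If $(m,n)$ is an integer solution with $n>0$, then so is $(n,5n-m)$, because $5n-m=(n^2-1)/m$. Hence the integer solutions form a single sequence
\[
(m_0,n_0)=(1,0),\qquad (m_{\ell+1},n_{\ell+1})=(5m_\ell-n_\ell,\,m_\ell).
\]
Let
\[
\mathcal M=\{m_\ell^2+n_\ell^2\mid \ell\ge0\}=\{1,\ 26,\ 601,\ 13801,\dots\}.
\]

\begin{theorem}[Main Theorem]\label{ThmMain}
Let $\LLL$ be either $\LLL(\RR^3)$ or $2\LLL(S^7)$. Then
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item $\displaystyle \LLL\cap\left[0,\sqrt{\tfrac{12}5}\right)=\left\{\sqrt{\tfrac{21}{10}}\right\}\cup\left\{\sqrt{\tfrac{12}5-\tfrac2{5y}}\ \middle|\ y\in\mathcal M\right\}$,
\item $[\sqrt3,\infty)\subset\LLL$.
\end{enumerate}
\end{theorem}

Thus the smallest accumulation point of $\LLL(S^7)$ is $\sqrt{3/5}$. The proof also shows that the points attaining any one value in (a) form a single orbit of an integral orthogonal group. We do not describe $\LLL$ between $\sqrt{12/5}$ and $\sqrt3$, and we do not claim that the half-line in (b) is maximal.

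\subsection{Outline of proof and organization of the paper}
In \S\ref{SecDigits} we move both problems to a sphere $S_\Lambda$, with $\Lambda=D_4$ for $\RR^3$ and $\Lambda=E_8$ for $S^7$. From then on the two cases are treated together. Each root of $\Lambda$ gives an integral Lorentz transformation. These transformations code a geodesic by a doubly infinite sequence of roots, and there is a Perron formula at each place of the sequence.

Although there are $24$ or $240$ digits, we show in \S\ref{SecAdmissible} that a geodesic relevant to part (a) uses at most two of them, say $a$ and $b$. Such a geodesic lies in a hyperbolic plane tiled by right-angled hexagons. In \S\ref{SecWords} we find the words in $a$ and $b$ that can occur. Apart from one limiting word, they have period $ab$ or $(ab)^\ell a$. In \S\ref{SecProof} we evaluate these words and prove (a). We then prove (b) by moving an endpoint of a geodesic along the boundaries of the hexagonal planes.

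Every decimal bound in the proofs comes from evaluating a displayed elementary expression. No computer search is involved.

\subsection{Related literature}
Approximation in $\RR^d$ by cusps of discrete groups was studied by Vulakh \cite{Vul95}, \cite{Vul99}, who bounded Hurwitz constants and proved that certain of them are isolated. A.~Schmidt \cite{Sch69} found the Hurwitz constant for quaternions. Our concern is with what comes after the minimum, and we claim no novelty for the minimum itself. We know of no earlier determination of the whole discrete part for a space or sphere of dimension three or more.

Kleinbock and Merrill \cite{KM15} proved that $\inf\LLL(S^d)>0$. The discrete part of $\LLL(S^1)$ is due to Kopetzky \cite{Kop85}, who used results of Schmidt. Cha and Kim \cite{CK23} obtained it from Romik's digit expansions \cite{Rom08}, and they treated $S^2$ in \cite{CK24}. We use the technique of \cite{CK23} of deriving a Perron formula from the invariance of the Lorentz pairing and then excluding blocks of digits; see also Bombieri \cite{Bom07} for the classical case. An alternating word with a local defect, like our limiting word, gives the first accumulation point for Hecke groups of odd index \cite{CK26}. The two polytopes in \S\ref{SecRoots} are known right-angled hyperbolic polytopes \cite{PV05}.

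That spectra of this kind contain \emph{some} half-line is a theorem of Parkkonen and Paulin \cite{PP10}. The point of (b) is the small starting value. Circles without rational points are a known source of badly approximable numbers; see Hines \cite{Hin19}.

\section{Root digits and Perron's formula}\label{SecDigits}

\subsection{Null vectors and geodesics}
We use two kinds of Lorentzian lattices.
\begin{enumerate}[label=(\roman*)]
\item For $S_\Lambda$, take $\Lambda\oplus\ZZ$ with the quadratic form $|z|^2-q^2$ at $(z;q)$. A point $P$ is represented by the null vector $(P;1)$.
\item For $\RR^3$, take $\ZZ^3\oplus\ZZ\oplus\ZZ$ with the quadratic form $|A|^2-BC$ at $(A,B,C)$. A point $P$ is represented by $(P,|P|^2,1)$.
\end{enumerate}
Let $\langle\cdot,\cdot\rangle$ be the associated bilinear form, and let $\NNN$ be the set of primitive null lattice vectors in the forward cone. The elements of $\NNN$ are the representatives of the rational points $Z$ multiplied by $H(Z)$, together with $(0,1,0)$ in case (ii). Let $\Gamma$ be the group of automorphisms of the lattice that preserve the forward cone.

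The forward vectors of norm $-1$ form a hyperbolic space $\HH$. On it we define
\[
h(\mathbf p)=\min_{\bz\in\NNN}\,(-\langle\mathbf p,\bz\rangle).
\]
This function is $\Gamma$-invariant, and $\log h$ is $1$-Lipschitz. A geodesic can be written as $\gamma(\tau)=e^\tau\bx+e^{-\tau}\byy$ with forward null vectors satisfying $\langle\bx,\byy\rangle=-\frac12$. We put
\begin{equation}\label{EqMu}
\mu(\gamma,\bz)=\inf_\tau\,\langle\gamma(\tau),\bz\rangle^2=\frac{2\langle\bx,\bz\rangle\langle\byy,\bz\rangle}{-\langle\bx,\byy\rangle},
\end{equation}
and
\[
\mu(\gamma)=\inf_{\bz\in\NNN}\mu(\gamma,\bz)=\inf_\tau h(\gamma(\tau))^2.
\]
The last expression in \eqref{EqMu} does not depend on the scaling of $\bx$ and $\byy$. Since $\bz$ is null, it equals the squared length of the component of $\bz$ orthogonal to $\bx$ and $\byy$. The following lemma is standard.

\begin{lemma}\label{LemHeight}
If $\gamma$ ends at an irrational point $P$, then
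\[
L(P)^{-1}=\liminf_{\tau\to\infty}h(\gamma(\tau)).
\]
\end{lemma}
\begin{proof}
Geodesics with the same endpoint are asymptotic, so we may choose $\gamma$. Let $\byy$ be proportional to $(-P;1)$ in case (i) and to $(0,1,0)$ in case (ii). If $\bz\in\NNN$ corresponds to $Z$, then $\mu(\gamma,\bz)$ equals $H(Z)^2|P-Z|^2$ in case (ii), and equals this number times $(1+P\cdot Z)/2$ in case (i). Hence $L(P)^{-2}=\liminf_{Z\to P}\mu(\gamma,\bz)$.

As $Z\to P$, the time at which the infimum in \eqref{EqMu} is attained tends to infinity. This gives $\liminf h(\gamma(\tau))\le L(P)^{-1}$. Conversely, suppose that $\langle\gamma(\tau_i),\bz_i\rangle$ is bounded and $\tau_i\to\infty$. Then $\langle\bx,\bz_i\rangle\to0$, so $Z_i\to P$. This gives the opposite inequality.
\end{proof}

\subsection{Two root lattices}\label{SecRoots}
Recall that $D_4$ consists of the vectors in $\ZZ^4$ with even coordinate sum, and that $E_8$ is the even unimodular lattice of rank $8$. For facts about root lattices we refer to \cite{CS} and to the plates of \cite{Bou}.

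\begin{proposition}\label{PropTransfer}
We have $\LLL(S^7)=\LLL(S_{E_8})$ and $\LLL(\RR^3)=2\LLL(S_{D_4})$. In the second case $L(\xi)=2L(x)$, where $x\in S_{D_4}$ and $\xi\in\RR^3$ are related by
\[
2\xi-(1,1,1)=\frac{(x_1,x_2,x_3)}{1-x_4}.
\]
\end{proposition}
\begin{proof}
The Lorentzian lattices attached to $\ZZ^8$ and $E_8$ are odd and unimodular of signature $(8,1)$. They are therefore isometric, and Lemma~\ref{LemHeight} gives the first claim.

For the second, send $(A,B,C)$ to
\[
(2A_1-C,\ 2A_2-C,\ 2A_3-C,\ q-C;\ q),\qquad q=2(B+C-A_1-A_2-A_3).
\]
This map multiplies the quadratic form by $4$. Its image consists of the integer vectors $(z;q)$ in which $q$ is even and all $z_i$ have the same parity. The image lies in $D_4\oplus\ZZ$. It contains every null vector of $D_4\oplus\ZZ$, since for such a vector $q$ is even and so $|z|^2\equiv0\pmod 4$. Thus the two sets $\NNN$ correspond, the function $h$ is doubled, and Lemma~\ref{LemHeight} applies again.
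\end{proof}

From now on $\Lambda$ is $D_4$ or $E_8$. A \emph{root} is a vector $r\in\Lambda$ with $|r|^2=2$. We identify $\HH$ with the open unit ball by letting $w$ stand for the ray of $(w;1)$, so that geodesics become chords. Define
\[
\Omega=\{w\mid w\cdot r\le1\text{ for all roots }r\},\qquad \Omega_r=\{w\in\Omega\mid w\cdot r=1\},
\]
and
\[
\TTT_r=\{s/\sqrt2\mid s\text{ is a root and }s\cdot r=0\}.
\]
For non-proportional roots $b$ and $c$, let $e(b,c)$ be the unit vector along the component of $c$ orthogonal to $b$. If $b\cdot c=1$, then $e(b,c)=(2c-b)/\sqrt6$, and we put
\[
\TTT_{b,c}=\{t\in\TTT_b\mid t\cdot e(b,c)=1/\sqrt3\}=\{s/\sqrt2\in\TTT_b\mid s\cdot c=1\}.
\]
The Weyl group acts transitively on the pairs $(b,c)$ with $b\cdot c=1$.

\begin{lemma}\label{LemRoots}
\begin{enumerate}[font=\upshape,label=(\alph*)]
\item Let $w\in\Omega_r$ and $p=\sqrt2(w-r/2)$, so that $|p|^2=2|w|^2-1$. There is a $t\in\TTT_r$ with
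\[
p\cdot t\ge|p|/\sqrt3\qquad\text{and}\qquad 1-p\cdot t\le\tfrac32(1-|p|^2).
\]
\item If $b\cdot c=1$, then $\TTT_{b,c}$ is nonempty and has barycenter $e(b,c)/\sqrt3$.
\item If $a\cdot b=b\cdot c=1$ and $a\ne c$, there is a $t\in\TTT_{b,c}$ with $-t\in\TTT_{b,a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $D_4$, the set $\TTT_r$ consists of an orthonormal basis of $r^\perp$ and its negatives. In this basis the vectors $e(r,c)$ with $r\cdot c=1$ are $(\pm1,\pm1,\pm1)/\sqrt3$, and $\Omega_r$ is the octahedron $\sum|p_i|\le1$. Part (b) is then clear. Part (a) holds because $\max|p_i|$ is at least $|p|/\sqrt3$ and at least $|p|^2$.

For $E_8$, use the simple roots $\alpha_i$ and fundamental weights $\omega_i$ numbered as in \cite{Bou}. We may assume that $r=\omega_8$ is the highest root. Applying its stabilizer, we may assume $w\cdot\alpha_i\ge0$ for $i\le7$. Also $w\cdot\alpha_8\ge0$, because $r-\alpha_8$ is a root. So $w$ lies in the simplex with vertices $\omega_i/(\omega_i\cdot r)$. Take $t=(\omega_1-\omega_8)/\sqrt2\in\TTT_r$. The first three rows below are entries of the inverse Cartan matrix, and the last two are the resulting values at the vertices.
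\[
\begin{array}{@{}c|cccccccc@{}}
i&1&2&3&4&5&6&7&8\\ \hline
\omega_i\cdot\omega_8&2&3&4&6&5&4&3&2\\
\omega_i\cdot\omega_1&4&5&7&10&8&6&4&2\\
|\omega_i|^2&4&8&14&30&20&12&6&2\\ \hline
p\cdot t&1&2/3&3/4&2/3&3/5&1/2&1/3&0\\
|p|^2&1&7/9&3/4&2/3&3/5&1/2&1/3&0
\end{array}
\]
Both inequalities in (a) hold at the vertices, and both define convex sets. This proves (a). The set $\TTT_{b,c}$ is nonempty because $b$ and $c$ lie in a copy of $D_4$. It is invariant under the Weyl group of the system $E_6$ orthogonal to $b$ and $c$. Its barycenter therefore lies in the span of $b$ and $c$, which proves (b).

For (c), if $a\cdot c=1$, take $t=(c-a)/\sqrt2$. If $a\cdot c\le0$, then (b) shows that the mean of $t\cdot e(b,a)$ over $\TTT_{b,c}$ is negative, since
\begin{equation}\label{EqEE}
e(b,a)\cdot e(b,c)=(2a\cdot c-1)/3.
\end{equation}
The only negative value that $t\cdot e(b,a)$ can take is $-1/\sqrt3$.
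\end{proof}

We note two consequences of (a). First, by scaling, every $p\in r^\perp$ satisfies $p\cdot t\ge|p|/\sqrt3$ for some $t\in\TTT_r$. Second, the last inequality in (a) forces $|p|\le1$, with equality only if $p=t$. So the polytope $\Omega$ lies in the closed unit ball, and it meets the sphere only in the rational points $(r+s)/2$, where $r$ and $s$ are orthogonal roots.

\subsection{Digit expansions}
For a root $r$, define
\[
M_r(z;q)=\bigl(z+(2q+r\cdot z)\,r;\ 3q+2r\cdot z\bigr).
\]
One checks that $M_r\in\Gamma$ and $M_r^{-1}=M_{-r}$. This is the hyperbolic translation along the diameter in the direction of $r$, with eigenvalues $k^{\pm2}$ on that axis, where throughout the paper
\[
k=\sqrt2-1.
\]
Every point of $\HH$ can be moved into $\Omega$ by a product of the $M_r$. Indeed, $M_r^{-1}$ multiplies the last coordinate of $(w;1)$ by $3-2r\cdot w$, so a point of the discrete orbit with least last coordinate lies in $\Omega$.

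Let $T_r$ be the map of $S_\Lambda$ induced by $M_r$. Let $\sigma_r$ be the stereographic projection onto $r^\perp$ from $-r/\sqrt2$, so that $|\sigma_r(x)|=\tan\frac12\angle(x,r)$. Then
\begin{equation}\label{EqT}
\sigma_r(T_rx)=k^2\sigma_r(x),\qquad
|T_rx-T_rx'|^2=\frac{|x-x'|^2}{(3+2r\cdot x)(3+2r\cdot x')}.
\end{equation}

For $x,y\in S_\Lambda$ with $x\ne-y$, write $\gamma(x,y)$ for the geodesic from $-y$ to $x$. By \eqref{EqMu},
\begin{equation}\label{EqMuBall}
\mu\bigl(\gamma(x,y),(z;q)\bigr)=\frac{2(q-z\cdot x)(q+z\cdot y)}{1+x\cdot y}.
\end{equation}
Note that $M_r^{-1}$ sends $\gamma(x,y)$ to $\gamma(T_r^{-1}x,T_ry)$.

\begin{definition}
A \emph{chain} is a sequence $(r_j,x_j,y_j)_{j\in\ZZ}$ of roots $r_j$, called its \emph{digits}, and points $x_j\neq-y_j$ of $S_\Lambda$, such that
\[
x_{j-1}=T_{r_j}x_j,\qquad y_j=T_{r_j}y_{j-1}.
\]
The geodesics $\gamma_j=\gamma(x_j,y_j)$ are all $\Gamma$-equivalent. The \emph{value} of the chain is their common value $\mu$.
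\end{definition}

The \emph{reversed} chain $(r_{1-j},y_{-j},x_{-j})$ has the same value, as one sees by replacing $z$ with $-z$ in \eqref{EqMuBall}.

\subsection{Perron's formula}
It is convenient to look at a chain halfway between $\gamma_{j-1}$ and $\gamma_j$. Let $M_r^{1/2}$ be the real translation by half the length of $M_r$. Define $X_j,Y_j\in S_\Lambda$ by
\[
M_{r_j}^{-1/2}\gamma_{j-1}=\gamma(X_j,Y_j),
\]
and put $U_j=\sigma_{r_j}(X_j)$ and $V_j=\sigma_{r_j}(Y_j)$. These are finite in all the chains we will use, and
\begin{equation}\label{EqUV}
U_j=k\,\sigma_{r_j}(x_j)=k^{-1}\sigma_{r_j}(x_{j-1}),\qquad
V_j=k\,\sigma_{r_j}(y_{j-1})=k^{-1}\sigma_{r_j}(y_j).
\end{equation}
Reversal exchanges $U_j$ and $V_{1-j}$.

\begin{theorem}[Perron's formula]\label{ThmPerron}
Let $t\in\TTT_{r_j}$ and $\bz=(r_j+\sqrt2\,t;2)\in\NNN$. Then $\mu_j(t):=\mu(\gamma_{j-1},\bz)$ is given by
\[
\mu_j(t)=\frac{4(1-X_j\cdot t)(1+Y_j\cdot t)}{1+X_j\cdot Y_j}
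=\frac{2\,|U_j-t|^2\,|V_j+t|^2}{1+2U_j\cdot V_j+|U_j|^2|V_j|^2}.
\]
In particular, the value of the chain is at most $\mu_j(t)$.
\end{theorem}
\begin{proof}
We drop the index $j$. Since $2(r;2)=(0;1)+M_r(0;1)$, the map $M_r^{-1/2}$ sends $(r;2)$ to $(0;\sqrt2)$. It fixes $(t;0)$, so it sends $\bz$ to $\sqrt2(t;1)$. The invariance of the pairing and \eqref{EqMuBall} give the first expression. The second follows from
\[
X=\frac{2U+(1-|U|^2)\,r/\sqrt2}{1+|U|^2}
\]
and the same formula for $Y$.
\end{proof}

The same computation shows that $M_r^{-1/2}$ sends $w\in\Omega_r$ to the point $p\in r^\perp$ of Lemma~\ref{LemRoots}(a).

\section{Doubly infinite admissible sequences}\label{SecAdmissible}

\subsection{From geodesics to chains}
\begin{definition}
A chain is \emph{admissible} if its value is at least $5/3$ and, for all $j$,
\begin{equation}\label{EqAdm}
X_j\cdot r_j>0,\qquad Y_j\cdot r_j>0,\qquad 1+X_j\cdot Y_j>1.938.
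\end{equation}
\end{definition}

The reverse of an admissible chain is admissible. So each statement below about $x_j$ and $U_j$ has a counterpart for $y_j$ and $V_j$.

\begin{proposition}\label{PropCoding}
Every geodesic $\gamma$ with $\mu(\gamma)\ge5/3$ is $\Gamma$-equivalent to the geodesics of an admissible chain.
\end{proposition}
\begin{proof}
We may assume that $\gamma$ meets $\Omega$. Its endpoints are irrational, so they lie outside $\Omega$. Suppose that $w\in\Omega_r$ lies on $\gamma$, and take $p$ and $t$ from Lemma~\ref{LemRoots}(a). Applying \eqref{EqMu} to $(r+\sqrt2\,t;2)$ at the point $w$, we get
\[
(1-p\cdot t)^2\ge\tfrac53(1-|w|^2)=\tfrac56(1-|p|^2).
\]
The second inequality of that lemma now gives $1-|p|^2\ge10/27$, so $|p|<0.8$. The first gives $7|p|^2-4\sqrt3\,|p|+1\ge0$. The larger root of this quadratic exceeds $0.8$, and therefore
\begin{equation}\label{EqP}
|p|\le(2\sqrt3-\sqrt5)/7<0.1755.
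\end{equation}
In particular $|w|^2<2/3$. So $w$ lies on no second facet $\Omega_{r'}$, because $|r+r'|^2\le6$.

It follows that $\gamma_0=\gamma$ leaves $\Omega$ transversally through a unique facet $\Omega_{r_1}$. The map $M_{r_1}^{-1}$ sends the exit point $w$ to $w-r_1$. This is the mirror image of $w$ in $r_1^\perp$, so it lies in $\Omega_{-r_1}$. Thus $\gamma_1=M_{r_1}^{-1}\gamma_0$ again meets $\Omega$, and we can continue. In the other direction, let $\Omega_{-r_0}$ be the facet through which $\gamma_0$ enters, put $\gamma_{-1}=M_{r_0}\gamma_0$, and so on.

We obtain a chain in which each $\gamma_{j-1}$ crosses $\Omega_{r_j}$ outward. Hence the chord from $-Y_j$ to $X_j$ crosses $r_j^\perp$ toward $r_j$, at a point $p$ satisfying \eqref{EqP}. This gives the first two conditions in \eqref{EqAdm}. The distance of the chord from the origin is $|X_j-Y_j|/2$, so $1+X_j\cdot Y_j\ge2-2|p|^2>1.938$.
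\end{proof}

\subsection{Caps}
Angles are measured in degrees. By \eqref{EqT}, we have $\angle(T_rx,r)=\phi(\angle(x,r))$, where
\[
\phi(\theta)=2\arctan\bigl(k^2\tan(\theta/2)\bigr).
\]
On $[0,90]$ we have $0<\phi'<1$. We will use the values
\begin{gather*}
\phi(75)=15,\qquad\phi(62.6)<12,\qquad\phi(62.1)<11.8,\\
\phi(45)>8.1,\qquad\phi(15)<2.6,\qquad\phi(12)<2.1.
\end{gather*}

For non-proportional roots $b$ and $c$, measure angles on the great circle in their span from $b$ toward $c$. Let $C_{b,c}[\alpha,\beta]$ be the spherical cap having the arc $[\alpha,\beta]$ as a diameter. Let $D_{b,c}[\alpha,\beta]$ be the ball in $b^\perp$ having the segment from $\alpha\,e(b,c)$ to $\beta\,e(b,c)$ as a diameter. Then
\[
T_b\,C_{b,c}[\alpha,\beta]=C_{b,c}[\phi(\alpha),\phi(\beta)],\qquad
k\,\sigma_b\,C_{b,c}[\alpha,\beta]=D_{b,c}[k\tan\tfrac\alpha2,\,k\tan\tfrac\beta2].
\]
If $b\cdot c=1$, then also $C_{c,b}[\alpha,\beta]=C_{b,c}[60-\beta,60-\alpha]$.

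\subsection{Forbidden blocks}
We fix an admissible chain for the rest of this section.

\begin{proposition}\label{PropTurn}
For every $j$, either $r_j=r_{j+1}$ or $r_j\cdot r_{j+1}=1$. Moreover, $\angle(x_j,r_{j+1})\le15$.
\end{proposition}
\begin{proof}
Put $\kappa=\frac5{12}(1+X_j\cdot Y_j)>0.8075$. Perron's formula for $t$ and $-t$ gives $1\pm Y_j\cdot t\ge\kappa/(1\mp X_j\cdot t)$. Adding these two inequalities, we find
\begin{equation}\label{EqTilt}
(X_j\cdot t)^2\le1-\kappa<0.1925\qquad(t\in\TTT_{r_j}).
\end{equation}
By the first consequence of Lemma~\ref{LemRoots}(a), we get $\sin^2\angle(X_j,r_j)<0.5775$. The angle is acute, so it is less than $49.5$, and $|U_j|<0.462$. Now \eqref{EqUV} gives, for every $j$,
\[
\angle(x_j,r_j)<2\arctan(0.462/k)<96.3,\qquad
\angle(x_j,r_{j+1})<2\arctan(0.462\,k)<21.7.
\]
Hence $\angle(r_j,r_{j+1})<120$, that is, $r_j\cdot r_{j+1}\ge0$.

Suppose $r_j\cdot r_{j+1}=0$, and take $t=r_{j+1}/\sqrt2$. Since $x_j\in C_{r_j,r_{j+1}}[68.3,111.7]$, we have $U_j\cdot t\ge k\tan34.15>0.28$. Then
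\[
X_j\cdot t=\frac{2U_j\cdot t}{1+|U_j|^2}>0.46,
\]
which contradicts \eqref{EqTilt}. This proves the first claim.

Finally, $\delta=\sup_j\angle(x_j,r_{j+1})$ satisfies $\delta\le21.7$ and $\delta\le\phi(60+\delta)$. As $\phi(75)=15$ and $\phi'<1$, we get $\delta\le15$.
\end{proof}

\begin{proposition}\label{PropZigzag}
Three consecutive digits are never pairwise distinct.
\end{proposition}
\begin{proof}
Suppose that $r_{j-1}r_jr_{j+1}=abc$ with $a,b,c$ distinct, and take $t$ from Lemma~\ref{LemRoots}(c). Since $x_j\in C_{b,c}[45,75]$, we have $U_j\in D_{b,c}[0.171,0.318]$. Therefore
\[
U_j\cdot t\ge\frac{0.2445}{\sqrt3}-0.0735>0.067,\qquad X_j\cdot t>\frac{0.134}{1+0.318^2}>0.12.
\]
By reversal, $Y_j\cdot t<-0.12$. Perron's formula gives $\mu_j(t)<4(0.88)^2/1.938<1.6$, a contradiction.
\end{proof}

\begin{lemma}\label{LemBalls}
We have $|U_j|<0.252$ for all $j$. If $b\ne c$, then
\begin{enumerate}[font=\upshape,label=(\alph*)]
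\item $r_jr_{j+1}r_{j+2}=bcc$ implies $U_j\in D_{b,c}[0.229,0.250]$,
\item $r_jr_{j+1}r_{j+2}=bcb$ implies $U_j\in D_{b,c}[0.185,0.202]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), we have $\angle(x_j,c)\le\phi(15)<2.6$. In case (b), we have $x_{j+1}\in C_{c,b}[45,75]$, so
\begin{equation}\label{EqCapB}
x_j\in C_{c,b}[8.1,15]=C_{b,c}[45,51.9].
\end{equation}
By Proposition~\ref{PropZigzag}, the only other possibility is $r_j=r_{j+1}$. So $\angle(x_j,r_j)<62.6$ for all $j$. This gives $|U_j|<0.252$ and $\angle(x_{j-1},r_j)<12$ for all $j$.

With this improvement, case (a) yields $\angle(x_j,c)<\phi(12)<2.1$, that is,
\begin{equation}\label{EqCapA}
x_j\in C_{b,c}[57.9,62.1].
\end{equation}
In case (b), the block $r_{j+1}r_{j+2}r_{j+3}$ is $cbc$ or $cbb$. By \eqref{EqCapB} and \eqref{EqCapA}, we have $x_{j+1}\in C_{c,b}[45,62.1]$, and so $x_j\in C_{b,c}[48.2,51.9]$. Applying $k\sigma_b$ to this cap and to \eqref{EqCapA} finishes the proof.
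\end{proof}

\begin{proposition}\label{PropDouble}
Suppose that $r_0=r_1=b$ and $r_2=c\ne b$. Then
\[
r_{-2}\,r_{-1}\,r_0\,r_1\,r_2\,r_3=b\,c\,b\,b\,c\,b.
\]
\end{proposition}
\begin{proof}
Write $e=e(b,c)$, $U=U_1$ and $V=V_1$. By \eqref{EqUV}, we have $V=k^2V_0$. Take the geometric mean of $\mu_1(t)$ over $t\in\TTT_{b,c}$. Bound the geometric means of $|U-t|^2$ and $|V+t|^2$ by their arithmetic means, which are given by Lemma~\ref{LemRoots}(b). We obtain
\[
\frac53\le2\left(\frac23+\Bigl|U-\frac e{\sqrt3}\Bigr|^2\right)\frac{1+\frac2{\sqrt3}V\cdot e+|V|^2}{1+2U\cdot V}.
\]
Suppose that $U\in D_{b,c}[\alpha,\beta]$, $V\cdot e\le v$ and $|V|\le\nu$, where $0<\alpha<\beta\le0.25$ and $\nu\le0.05$. Then $2U\cdot V\ge(\alpha+\beta)V\cdot e-(\beta-\alpha)\nu$. The resulting bound increases with $V\cdot e$, so
\begin{equation}\label{EqTest}
\frac53\le2\left(\frac23+\Bigl(\frac1{\sqrt3}-\alpha\Bigr)^2\right)\frac{1+\frac2{\sqrt3}v+\nu^2}{1+(\alpha+\beta)v-(\beta-\alpha)\nu}.
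\end{equation}

If $r_3=c$, Lemma~\ref{LemBalls} allows $(\alpha,\beta,v,\nu)=(0.229,0.250,0.044,0.044)$. The right side of \eqref{EqTest} is then less than $1.63$. So $r_3=b$, and we may take $(\alpha,\beta)=(0.185,0.202)$.

Now suppose $r_{-1}\ne c$. If $r_{-1}=b$, then $|V|=k^4|V_{-1}|<0.008$. If $r_{-1}=a\ne b$, the preceding paragraph applied to the reversed chain gives $r_{-2}=b$ and $V_0\in D_{b,a}[0.185,0.202]$. By \eqref{EqEE}, we have $e(b,a)\cdot e\le1/3$, so
\[
V\cdot e\le k^2\left(\frac{0.1935}3+0.0085\right)<0.013,\qquad|V|\le0.202\,k^2<0.035.
\]
In both cases we may take $(v,\nu)=(0.013,0.035)$. The right side of \eqref{EqTest} is then less than $1.661$, a contradiction. Thus $r_{-1}=c$, and reversal gives $r_{-2}=b$.
\end{proof}

Propositions~\ref{PropTurn}, \ref{PropZigzag} and \ref{PropDouble}, together with their reversed forms, show that the digits of an admissible chain all lie in a set $\{a,b\}$ with $a\cdot b=1$.

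\section{Combinatorial characterization of admissible sequences}\label{SecWords}

\subsection{Words in two digits}
Fix roots $a$ and $b$ with $a\cdot b=1$. Let $\Pi$ be the plane they span, and let $I$ be the shorter arc from $a/\sqrt2$ to $b/\sqrt2$. The maps $T_a$ and $T_b$ are contractions of $I$. So each word $W=(r_j)\in\{a,b\}^\ZZ$ is the digit sequence of a unique chain with all $x_j,y_j\in I$. Write $\mu(W)$ for its value.

An admissible chain with digits $W$ coincides with this one. Indeed, both chains satisfy $r_j\cdot x_j\ge0$. By \eqref{EqT}, the distance between their points $x_j$ shrinks by a factor of at least $3$ when $j$ decreases by $1$, so it is zero. The same holds for $y_j$ by reversal.

Let $r_j'$ be the letter other than $r_j$, and write
\[
U_j=u_j\,e(r_j,r_j'),\qquad V_j=v_j\,e(r_j,r_j').
\]
Then $0\le u_j,v_j\le k/\sqrt3<0.24$. By \eqref{EqUV} and the subtraction formula for the tangent,
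\begin{equation}\label{EqRec}
u_j=\begin{cases}k^2u_{j+1}&\text{if }r_j=r_{j+1},\\ g(u_{j+1})&\text{if }r_j\ne r_{j+1},\end{cases}
\qquad\text{where}\quad g(u)=\frac{k(1-\sqrt3\,ku)}{\sqrt3+ku}.
\end{equation}
The $v_j$ obey the reversed recursion. The fixed points of $g$ are $u_*=\sqrt7-\sqrt6$ and $-1/u_*$. Consequently
\begin{equation}\label{EqChi}
\chi(g(u))=-\lambda\,\chi(u),\qquad\text{where}\quad\chi(u)=\frac{u_*-u}{1+u_*u},\quad\lambda=-g'(u_*)=\frac{5-\sqrt{21}}2.
\end{equation}

\subsection{The value of a word}
Let $\HH_\Pi$ be the hyperbolic plane cut out of the unit ball by $\Pi$. The six roots $r\in\Pi$ define a regular hexagon
\[
\Delta=\{w\in\Pi\mid w\cdot r\le1\text{ for all roots }r\in\Pi\},
\]
with inradius $1/\sqrt2$ and circumradius $\sqrt{2/3}$. The reflection in the side $w\cdot r=1$ is $\bz\mapsto\bz-2\langle\bz,(r;1)\rangle(r;1)$, and it belongs to $\Gamma$.

\begin{lemma}\label{LemPerp}
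Let $\bz=(z;q)\in\NNN$, and let $z^\perp$ be the component of $z$ orthogonal to $\Pi$. Then $|z^\perp|^2=4/3$ or $|z^\perp|^2\ge2$. Every geodesic $\gamma$ in $\HH_\Pi$ satisfies $\mu(\gamma,\bz)\ge|z^\perp|^2$. In particular, $h^2\ge4/3$ on $\HH_\Pi$.
\end{lemma}
\begin{proof}
Since $D_4\subset E_8$, we may regard $z$ as a vector of $E_8$. Then $z^\perp$ lies in the dual lattice $E_6^*$, whose nonzero norms are $4/3$ or at least $2$. If $z^\perp=0$, then $z=ia+i'b$ with integers $i,i'$, and $2(i^2+ii'+i'^2)=q^2$. This is impossible, because the left side has odd $2$-adic valuation. The inequality follows from the description of $\mu(\gamma,\bz)$ after \eqref{EqMu}.
\end{proof}

\begin{proposition}\label{PropValue}
For every $W\in\{a,b\}^\ZZ$,
\[
\mu(W)=\frac43+\frac23\inf_jF_j^2,\qquad\text{where}\quad F_j=\frac{1-u_jv_j-\sqrt3\,|u_j-v_j|}{1+u_jv_j}\in(0,1].
\]
\end{proposition}
\begin{proof}
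If $t\in\pm\TTT_{r_j,r_j'}$, Perron's formula becomes
\begin{equation}\label{EqPlanar}
\mu_j(t)=\frac43+\frac23\left(\frac{1-u_jv_j\mp\sqrt3(u_j-v_j)}{1+u_jv_j}\right)^2.
\end{equation}
This proves that $\mu(W)$ is at most the stated number, which is at most $2$. For the opposite inequality, suppose that $\mu(\gamma_0,\bz)<2$. By Lemma~\ref{LemPerp}, we have $|z^\perp|^2=4/3$.

Each chord $\gamma_j$ passes within $1/2$ of the origin, so it meets $\Delta$. Also $x_j$ and $y_j$ are within $\phi(60)<12$ degrees of $r_{j+1}$ and $r_j$, respectively. Hence $\gamma_j$ enters $\Delta$ through the side of $-r_j$ and leaves through the side of $r_{j+1}$. These two sides are disjoint. So the segments $\gamma_j\cap\Delta$ have lengths bounded below, and their translates to $\gamma_0$ are consecutive and cover it. After translating $\bz$, we may assume that for some $j$ the infimum defining $\mu(\gamma_j,\bz)$ is attained at a point $\mathbf p$ of $\Delta$.

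If $z\cdot r>q$ for a root $r\in\Pi$, reflect $\bz$ in the corresponding side. This lowers $q$, keeps $z^\perp$, and does not increase $-\langle\mathbf p,\bz\rangle$. Repeating this, we replace $\bz$ by a vector for which $\mu(\gamma_j,\bz)$ is no larger and $(z-z^\perp)/q\in\Delta$. Then $q^2-\frac43\le\frac23q^2$. As $q$ is even, we get $q=2$, and $(z-z^\perp)/2$ is a vertex of $\Delta$. So $z\cdot r\in\{0,\pm2\}$ for all roots $r\in\Pi$.

If $z\cdot r_{j+1}=2$, then $\mu(\gamma_j,\bz)$ is one of the numbers \eqref{EqPlanar} with index $j+1$. If $z\cdot r_j=-2$, then $M_{r_j}\bz=(z+2r_j;2)$, and $\mu(\gamma_j,\bz)$ is one of the numbers \eqref{EqPlanar} with index $j$. Otherwise $z\cdot r_{j+1}\le0\le z\cdot r_j$. In that case $z\cdot x_j$ and $-z\cdot y_j$ are less than $\sqrt{8/3}\,\sin12<1/2$. Then \eqref{EqMuBall} gives $\mu(\gamma_j,\bz)>2$, contrary to our assumption.
\end{proof}

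\subsection{Characterization of admissible words}
\begin{theorem}\label{ThmWords}
Up to a shift and the naming of the two letters, the digit sequence of an admissible chain is one of the following:
\begin{enumerate}[font=\upshape,label=(\roman*)]
\item the word with period $ab$,
\item the word $W_\ell$ with period $(ab)^\ell a$, for some $\ell\ge0$,
\item the word $\cdots baba\,abab\cdots$.
\end{enumerate}
In case \textup{(iii)}, the value of the chain is $5/3$.
\end{theorem}
\begin{proof}
Assume that the word is neither alternating nor constant. Consider any repeated letter, and shift so that $r_0=r_1$. Put $u=u_1$ and $v=v_0$, so that $v_1=k^2v$ and $u_0=k^2u$. By Proposition~\ref{PropDouble} and Lemma~\ref{LemBalls}, both $u$ and $v$ lie in $[0.185,0.202]$.

By Proposition~\ref{PropValue}, we have $F_1\ge1/\sqrt2$. This can be rewritten as
\[
\frac k{\sqrt2}(1-uv)\ge\sqrt3\,(u-k^2v).
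\]
Equality holds when $u=v=u_*$, because $1-u_*^2=2\sqrt6\,u_*$ and $1-k^2=2k$. With $\varepsilon=u_*-u$ and $\varepsilon'=u_*-v$, the inequality therefore becomes
\[
\left(\sqrt3+\frac{ku_*}{\sqrt2}\right)\varepsilon\ge\left(\sqrt3\,k^2-\frac{ku}{\sqrt2}\right)\varepsilon'.
\]
Thus $\varepsilon\ge\theta\varepsilon'$ for some $\theta\in(\frac18,\frac17)$. In the same way, $F_0\ge1/\sqrt2$ gives $\varepsilon'\ge\theta'\varepsilon$ for some $\theta'\in(\frac18,\frac17)$. It follows that
\begin{equation}\label{EqDichotomy}
\varepsilon=\varepsilon'=0,\qquad\text{or}\qquad\varepsilon,\varepsilon'>0\ \text{ and }\ \tfrac18<\varepsilon/\varepsilon'<8.
\end{equation}

Let $N$ be the number of consecutive changes of letter to the right of $r_1$, and define $N'$ likewise to the left of $r_0$. If $N=\infty$, then \eqref{EqRec} and \eqref{EqChi} give $\varepsilon=0$. If $N$ is finite, then $r_{N+1}=r_{N+2}$ is another repeated letter, and $u=g^N(k^2u_{N+2})$ with $u_{N+2}\in[0.185,0.202]$. Hence
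\[
\frac{\varepsilon}{(-\lambda)^N}=(1+u_*u)\,\chi(k^2u_{N+2})\in[0.16,0.18].
\]
The same holds for $\varepsilon'$ and $N'$. Since $\lambda^{-2}>22$, we conclude from \eqref{EqDichotomy} that either $N=N'=\infty$, or $N=N'$ is finite and even.

The first alternative is (iii), and there $F_1=1/\sqrt2$. Otherwise the second alternative holds at every repeated letter, and the word is $W_\ell$ with $2\ell=N$.
\end{proof}

\section{Proof of Main Theorem}\label{SecProof}

\subsection{Values of the periodic words}
\begin{proposition}\label{PropPeriodic}
The word with period $ab$ has value $40/21$. For $\ell\ge0$, let $(m,n)=(m_\ell,n_\ell)$, and index $W_\ell$ so that $r_1\cdots r_{2\ell+1}=(ab)^\ell a$. Then $x_0$ is the unit vector along $ma+nb$, and
\[
\frac1{\mu(W_\ell)}=\frac35-\frac1{10(m^2+n^2)}.
\]
\end{proposition}
\begin{proof}
For the alternating word, $u_j=v_j=u_*$. So $F_j^2=6/7$, and the value is $\frac43+\frac47=\frac{40}{21}$. For $W_0$, we have $u_j=v_j=0$, and the value is $2$.

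Let $\ell\ge1$. The word $W_\ell$ is its own reverse, so $x_0=y_0$ and $\gamma_0$ is a diameter. It is invariant under $M=(M_aM_b)^\ell M_a$, and therefore it contains $M(0;1)$. Put
\[
\mathbf v(m,n)=\bigl(2(m-n)(ma+nb);\ 3(m^2-mn+n^2)\bigr).
\]
Direct calculation gives $M_a(0;1)=\mathbf v(1,0)$ and $M_aM_b\,\mathbf v(m,n)=\mathbf v(5m-n,m)$. So $M(0;1)=\mathbf v(m_\ell,n_\ell)$, which identifies $x_0$.

Since $v_1=k^2u_1\le u_1$, the smaller of the numbers \eqref{EqPlanar} with index $1$ comes from $t\in\TTT_{a,b}$. The vector $z=a+\sqrt2\,t$ has $z\cdot a=z\cdot b=2$. By \eqref{EqMuBall},
\[
\frac43+\frac23F_1^2=4-(z\cdot x_0)^2=4-\frac{2(m+n)^2}{m^2+mn+n^2}=\frac{2(m^2+n^2)}{m^2+mn+n^2}.
\]
By \eqref{EqMN}, the reciprocal of this number is the one in the statement. In particular the number is at most $52/31$. By symmetry, $F_0=F_1$.

For $2\le j\le2\ell$, the letter $r_j$ differs from both of its neighbors. Then $u_j$ and $v_j$ lie in $g([0,k/\sqrt3])\subset[0.187,0.24]$. This gives $F_j>0.8$, so $\frac43+\frac23F_j^2>52/31$. Proposition~\ref{PropValue} completes the proof.
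\end{proof}

\subsection{The discrete part}
We regard $h$ as a function on the quotient $\mathcal U=\Gamma\backslash T^1\HH$ of the unit tangent bundle. The sets $\{h\ge\epsilon\}$ with $\epsilon>0$ are compact in $\mathcal U$. To see this, recall that every point of $\HH$ is equivalent to a point of $\Omega$. As $w\in\Omega$ tends to a vertex $z/2$ on the sphere, both $2-z\cdot w$ and $1-|w|^2$ are comparable to $|w-z/2|$. So $h(w)^2\le(2-z\cdot w)^2/(1-|w|^2)$ tends to $0$.

\begin{proof}[Proof of Theorem~\ref{ThmMain}\textup{(a)}]
By Proposition~\ref{PropTransfer}, it suffices to find the elements of $\LLL(S_\Lambda)$ below $\sqrt{3/5}$. A periodic word gives a closed orbit of the geodesic flow in $\mathcal U$. By Lemma~\ref{LemHeight}, its endpoint $x_0$ has Lagrange number $\mu^{-1/2}$. So Proposition~\ref{PropPeriodic} shows that all the listed values occur.

Conversely, suppose $L(P)^2<3/5$, and take a geodesic ray ending at $P$. By Lemma~\ref{LemHeight}, its image in $\mathcal U$ stays in a compact set. Its set $K$ of limit points is therefore nonempty, compact, connected and invariant under the flow, and $\min_Kh=L(P)^{-1}$. Every geodesic in $K$ has
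\[
\mu\ge L(P)^{-2}>5/3.
\]
By Proposition~\ref{PropCoding} and Theorem~\ref{ThmWords}, it comes from the alternating word or from some $W_\ell$. Only finitely many $\ell$ are possible, since $\mu(W_\ell)\to5/3$. Thus $K$ is a finite union of closed orbits. Being connected, it is a single one, and $L(P)$ is one of the listed values.

Distinct lifts of this closed orbit to $T^1\HH$ are uniformly separated. So the ray is asymptotic to one of them, and $P$ is $\Gamma$-equivalent to the corresponding point $x_0$.
\end{proof}

Theorem~\ref{ThmAcc} follows at once. For Theorem~\ref{ThmTable}, take $a=(1,1,0,0)$ and $b=(1,0,1,0)$ in $D_4$, and apply Propositions~\ref{PropPeriodic} and \ref{PropTransfer}. The point $x_0$ of the alternating word is the limit of the points $x_0$ of the words $W_\ell$.

\subsection{The half-line}
\begin{proof}[Proof of Theorem~\ref{ThmMain}\textup{(b)}]
We must show that every $\mu_0\in(0,4/3]$ equals $L(P)^{-2}$ for some $P\in S_\Lambda$. Call the boundary of a $\Gamma$-translate of $\HH_\Pi$ a \emph{special circle}. We first find a geodesic with value $\mu_0$ whose endpoints lie on special circles. For $\mu_0=4/3$, any geodesic of $\HH_\Pi$ through a vertex of $\Delta$ will do. So assume $\mu_0<4/3$.

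Let $\mathcal C_0$ be the union of the great circles spanned by pairs of roots with inner product $1$. These circles are special. The set $\mathcal C_0$ is connected, and it meets $T_r\mathcal C_0$ at $r/\sqrt2$. Let $G$ be the group generated by the $M_r$, and put $\mathcal C=G\,\mathcal C_0$. Any two points of $\mathcal C$ can be joined by finitely many arcs of special circles. Moreover $\mathcal C$ is dense in $S_\Lambda$. Indeed, $\Omega$ has finite volume and meets every $G$-orbit, so the limit set of $G$ is the whole sphere.

Choose a point $\eta\in\partial\HH_\Pi$ that lies on no other special circle. This excludes only countably many points. For $\xi\ne\eta$, let $\gamma^\xi$ be the geodesic from $\eta$ to $\xi$, and put
\[
f(\xi)=\min\{\mu(\gamma^\xi),\,4/3\}.
\]
We claim that $f$ is continuous on every compact arc of a special circle that avoids $\eta$. Parametrize the $\gamma^\xi$ continuously in $\xi$. As $\tau\to\pm\infty$, the point $\gamma^\xi(\tau)$ approaches a translate of $\HH_\Pi$, uniformly for $\xi$ in the arc. By Lemma~\ref{LemPerp}, the function $\min\{h(\gamma^\xi(\tau))^2,4/3\}$ then tends uniformly to $4/3$. Its infimum over $\tau$ is $f(\xi)$, which proves the claim.

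Now $f=4/3$ on $\partial\HH_\Pi\setminus\{\eta\}$, while $f(\xi)\to0$ as $\xi$ tends to a rational point. Join a point of the first kind to a point of $\mathcal C$ where $f<\mu_0$, using finitely many special arcs that avoid $\eta$. The intermediate value theorem gives a geodesic $\gamma$ with $\mu(\gamma)=\mu_0$ and with both endpoints on special circles.

It remains to pass from $\gamma$ to a Lagrange number. Let $K_\Pi$ be the image of $T^1\HH_\Pi$ in $\mathcal U$. The stabilizer of $\HH_\Pi$ contains the reflections in the sides of $\Delta$, so it acts cocompactly on $\HH_\Pi$. Hence $K_\Pi$ is compact and the flow on it is topologically mixing. The geodesic $\gamma$ approaches $K_\Pi$ in both directions. So we can join the end of $\gamma([-i,i])$ to the start of $\gamma([-i-1,i+1])$ by a long orbit segment in $K_\Pi$, with jumps that tend to $0$ as $i\to\infty$.

Lift the resulting pseudo-orbit to $T^1\HH$. By the shadowing lemma, it is asymptotic to a geodesic ray. (See \cite{FH} for mixing and shadowing.) Since $h^2\ge4/3\ge\mu_0$ on $K_\Pi$, the lower limit of $h^2$ along this ray is $\mu_0$. As this limit is positive, the endpoint $P$ is irrational. Lemma~\ref{LemHeight} gives $L(P)^{-2}=\mu_0$.
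\end{proof}

\end{document}
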